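\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\partial_t}
\newcommand{\Dloc}{\mathcal{D}^{\eta}_{\mathrm{loc}}}
\newcommand{\Djump}{\mathcal{D}^{\eta}_{\mathrm{jump}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[L\'evy mixed hyperbolic-parabolic equations]
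{A short proof of well-posedness for L\'evy mixed hyperbolic-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the results of Karlsen and Ulusoy on
existence, $L^1$ contraction and continuous dependence for entropy solutions of
anisotropic degenerate parabolic equations with a pure jump L\'evy operator.
Contraction is reduced to one elementary inequality for random variables, and
existence to an ordinary differential equation in $L^1$.
A supplementary claim in their preprint, about a weaker entropy inequality,
rests on a sign error; of that claim we prove only a special case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

We consider, on $Q_T=(0,T)\times\R^d$, the Cauchy problem
\begin{equation}\label{eq1}
\pt u+\Div f(u)=\Div(a(u)\nabla u)+\Levy[u],
\qquad u(0,\cdot)=u_0\in (L^1\cap L^\infty)(\R^d).
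\end{equation}
The flux and the possibly degenerate diffusion matrix satisfy
\begin{equation}\label{ass1}
f\in W^{1,\infty}_{\loc}(\R;\R^d),\qquad
a=\sigma\sigma^{\tr},\qquad \sigma\in L^\infty_{\loc}(\R;\R^{d\times K}),
\end{equation}
and we fix locally bounded Borel versions of $f'$ and $\sigma$.
With $D_z\phi=\phi(\cdot+z)-\phi$, the nonlocal operator is
$$
\Levy[\phi]=\int\bigl(D_z\phi-z\cdot\nabla\phi\,\one_{|z|<1}\bigr)\,\pi(dz),
$$
where $\pi$ is a nonnegative Borel measure on $\R^d\setminus\{0\}$ such that
\begin{equation}\label{ass2}
\pi\text{ is invariant under }z\mapsto -z,\qquad
\int\min(1,|z|^2)\,\pi(dz)<\infty .
\end{equation}
By Taylor's formula and symmetry, $\Levy$ is bounded from $W^{2,p}$ to $L^p$
for $p=1,\infty$, and $\Levy[\psi]=\lim_{h\to0}\int_{|z|>h}D_z\psi\,\pi(dz)$ in $L^p$.
Hence
\begin{equation}\label{eq:IBP}
\int\phi\,\Levy[\psi]\,dx=-\frac12\iint D_z\phi\,D_z\psi\,\pi(dz)\,dx,
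\qquad \phi\in W^{1,\infty},\ \psi\in W^{2,1}.
\end{equation}

For $\pi=0$, uniqueness of entropy solutions is due to Kru\v{z}kov \cite{Kr}
when $a=0$, to Carrillo \cite{Ca} when $a$ is scalar, and to Chen and Perthame
\cite{CP} in general. Fractional conservation laws were treated by Alibaud
\cite{Al}, and nonlinear nonlocal diffusions by Cifani and Jakobsen \cite{CJ}.
The full problem \eqref{eq1} was studied by Karlsen and Ulusoy \cite{KU},
who assume in addition that $f,\sigma\in W^{1,\infty}$ and
$\int_{|z|\ge1}|z|\,\pi(dz)<\infty$. They double the variables, smooth the
Kru\v{z}kov entropies, separate small jumps from large ones, and refer to
Bendahmane and Karlsen \cite{BK} for the second order terms. Existence is
sketched there by vanishing viscosity.

The other known route is the kinetic formulation of Lions, Perthame and Tadmor
\cite{LPT}. For conservation laws, Perthame \cite{Pe} obtained uniqueness by
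mollifying in $(t,x)$ alone. For degenerate parabolic equations one also
mollifies in the kinetic variable $\xi$ \cite{CP,GH,GS}, and must then control
the commutators with the coefficients. Alibaud, Andreianov and Ou\'edraogo
\cite{AAO} developed the kinetic theory for $a=0$ and nonlinear nonlocal
diffusion, without splitting the L\'evy measure. The papers \cite{Pe,CP,AAO}
are the closest to ours.

Our purpose is to prove the results of \cite{KU} with less machinery. Pick one
of two solutions at random and translate it by a small random vector in
space-time. The resulting random field $U$ has a distribution function
$g=\PP(U>\xi)$ that is smooth in $(t,x)$, and $H=\iint g(1-g)\,d\xi\,dx$ is
close to a quarter of the $L^1$ distance between the solutions. The inequality
$H'\le0$ then follows from Lemma~\ref{lem:key}, applied at each point $(t,x)$.
There is no smoothing in $\xi$, and therefore no commutator. Nor do we need
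approximate Kru\v{z}kov entropies, a splitting of $\Levy$, a spatial cut-off, or a
theorem on initial traces. For existence we replace $\Div f(u)$ and
$\Div(a(u)\nabla u)$ by jumps as well, so that no parabolic theory is used.

Several ingredients are borrowed. The functional $g(1-g)$ and the continuity in
$\xi$ of the mollified defect measure come from \cite{Pe}, in the spirit of
DiPerna \cite{Di}. The kernel $\kappa$ below is that of \cite{AAO}, and our
estimate for the jumps is an averaged form of their four-point inequality, with
a symmetrization in place of their case analysis. The approximation in
Section~\ref{sec:exist} is a continuous-time relative of Brenier's
transport-collapse scheme \cite{Br} and of diffusive BGK models \cite{BGN}; its
compactness is obtained as in \cite{CM}. The main new step, as far as we know, is
\eqref{eq:CS}, which handles the anisotropic diffusion without smoothing in $\xi$.

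Section~\ref{sec:def} contains the definition and the statements.
Sections~\ref{sec:exist}, \ref{sec:uniq} and \ref{sec:cdep} prove existence,
uniqueness and continuous dependence; the first two can be read independently.
Section~\ref{sec:weak} concerns the one claim of \cite{KU} that we do not prove in full.

\section{Notion of solution and main results}\label{sec:def}

For $\psi\in C(\R)$ let $\zeta^\psi(u)=\int_0^u\psi(\xi)\sigma(\xi)\,d\xi$.
The divergence of this $d\times K$ matrix is taken column by column. To a convex
$\eta\in C^2(\R)$ we associate fluxes $q,r$ with $q'=\eta'f'$, $r'=\eta'a$, and
the Taylor remainder
$$
\eta(\beta\,|\,\alpha)=\eta(\beta)-\eta(\alpha)-\eta'(\alpha)(\beta-\alpha)\ge0 .
$$
The following is the definition of \cite{KU} in compact notation.

\begin{definition}\label{def:entropy}
A Borel function $u$ on $Q_T$ is an entropy solution of \eqref{eq1} if:
\begin{enumerate}
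\item[(D.1)] $u\in L^\infty(Q_T)\cap L^\infty(0,T;L^1(\R^d))$,
$G^u:=\Div\zeta^1(u)\in L^2(Q_T;\R^K)$, and
$$
\iint_{Q_T}\int|D_zu|^2\,\pi(dz)\,dx\,dt<\infty ;
$$
\item[(D.2)] $\Div\zeta^\psi(u)=\psi(u)G^u$ for every $\psi\in C(\R)$;
\item[(D.3)] for every convex $\eta\in C^2(\R)$ and every
$0\le\varphi\in C_c^\infty([0,T)\times\R^d)$,
\begin{multline}\label{entineq}
\iint_{Q_T}\bigl(\eta(u)\pt\varphi+q(u)\cdot\nabla\varphi
+r(u):\nabla^2\varphi+\eta(u)\Levy[\varphi]\bigr)\,dx\,dt\\
+\int\eta(u_0)\varphi(0,x)\,dx
\ge\iint_{Q_T}\bigl(\Dloc[u]+\Djump[u]\bigr)\varphi\,dx\,dt,
\end{multline}
where
$$
\Dloc[u]=\eta''(u)|G^u|^2,\qquad
\Djump[u]=\int\eta\bigl(u(t,x+z)\,|\,u(t,x)\bigr)\,\pi(dz).
$$
\end{enumerate}
\end{definition}

The two terms on the right of \eqref{entineq} are called $n^u$ and $m^u$ in
\cite{KU}. Let $J=[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$.
Since $u_0$ is integrable, $0\in J$.

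\begin{theorem}\label{th:unique}
Assume \eqref{ass1} and \eqref{ass2}. Then \eqref{eq1} has an entropy solution.
It takes values in $J$ and has a representative in $C([0,T];L^1_{\loc}(\R^d))$.
If $u,v$ are any two entropy solutions, with data
$u_0,v_0\in(L^1\cap L^\infty)(\R^d)$, then
\begin{equation}\label{eq:contraction}
\int(u(t,x)-v(t,x))^+\,dx\le\int(u_0-v_0)^+\,dx\qquad\text{for a.e. }t\in(0,T).
\end{equation}
In particular, entropy solutions are unique, and ordered data give ordered solutions.
\end{theorem}

The corresponding theorem in the preprint version of \cite{KU} ends with the
further claim that, under extra hypotheses, $\Djump$ may be deleted from
\eqref{entineq}. \emph{We do not prove that claim in general.} The argument given
for it is not valid; Section~\ref{sec:weak} explains why and proves a special case.

The second theorem contains the continuous dependence estimate of \cite{KU}.
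The L\'evy measures need not have densities.

\begin{theorem}\label{th:contdep}
Let $u$ and $v$ be the time-continuous entropy solutions for two sets of data
$(f,\sigma,\pi,u_0)$ and $(\tilde f,\tilde\sigma,\tilde\pi,v_0)$ as in
Theorem~\ref{th:unique}, with the same $K$, and let $u_0\in BV(\R^d)$. Put
\begin{align*}
\alpha&=\|f'-\tilde f'\|_{L^\infty(J)}+\int_{|z|\ge1}|z|\,|\pi-\tilde\pi|(dz),\\
\beta&=\|\sigma-\tilde\sigma\|_{L^\infty(J)}^2+\int_{|z|<1}|z|^2\,|\pi-\tilde\pi|(dz).
\end{align*}
Then, for all $t\in(0,T)$ and with $C$ depending only on $d$,
$$
\norm{u(t)-v(t)}_{L^1}\le\norm{u_0-v_0}_{L^1}
+C|u_0|_{BV}\bigl(\alpha t+\sqrt{\beta t}\,\bigr).
$$
\end{theorem}

\section{Proof of Theorem \ref{th:unique} (existence)}\label{sec:exist}

Let $\chi(\xi,\alpha)=\one_{\xi<\alpha}-\one_{\xi<0}$. For $\alpha,\beta\in J$,
$$
\int_J\eta'(\xi)\chi(\xi,\alpha)\,d\xi=\eta(\alpha)-\eta(0),\qquad
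\int_J|\chi(\xi,\alpha)-\chi(\xi,\beta)|\,d\xi=|\alpha-\beta| .
$$

\medskip\noindent\textbf{Step 1: An ordinary differential equation.}
Let $\sigma_k$ be the columns of $\sigma$. For $0<h<1$ and $\xi\in J$ define
$$
\pi_h^\xi=\frac1h\,\delta_{-hf'(\xi)}
+\frac1{h^2}\sum_{k=1}^K\bigl(\delta_{h\sigma_k(\xi)}+\delta_{-h\sigma_k(\xi)}\bigr)
+\one_{|z|>h}\,\pi .
$$
The total mass $\lambda$ of this measure is finite and independent of $\xi$. The map
$$
T_hw(x)=\frac1\lambda\int_J\int\chi(\xi,w(x+z))\,\pi_h^\xi(dz)\,d\xi
$$
preserves order, fixes the constants in $J$, commutes with translations, and does
not increase $L^1$ distances. It therefore maps the closed convex set
$\mathcal K$ of $J$-valued functions in $L^1(\R^d)$ into itself. We solve
$\pt u_h=\lambda(T_hu_h-u_h)$, $u_h(0)=u_0$, in the form
$$
u_h(t)=e^{-\lambda t}u_0+\int_0^t\lambda e^{-\lambda(t-s)}T_hu_h(s)\,ds .
$$
The right side is a convex combination, and defines a contraction of
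$C([0,T];\mathcal K)$ with constant $1-e^{-\lambda T}$. So there is a unique
solution, and it is $C^1$ in time with values in $L^1$. By Gronwall's lemma the
$L^1$ distance between two solutions is at most its initial value. Hence
\begin{equation}\label{eq:bounds}
\norm{u_h(t)}_{L^1}\le\norm{u_0}_{L^1},\qquad
\norm{D_zu_h(t)}_{L^1}\le\norm{D_zu_0}_{L^1}.
\end{equation}

\medskip\noindent\textbf{Step 2: Entropy identity and compactness.}
Put $\Theta=\chi(\xi,u_h(t,x+z))-\chi(\xi,u_h(t,x))$, so that
$\pt u_h=\int_J\int\Theta\,\pi_h^\xi(dz)\,d\xi$. Note that $|\Theta|\le1$ and
$(\xi-u_h(t,x))\Theta\ge0$. Multiplication by $\eta'(u_h)$ gives
\begin{equation}\label{eq:ent-h}
\pt\eta(u_h)+e_h^\eta=\int_J\int\eta'(\xi)\Theta\,\pi_h^\xi(dz)\,d\xi,
\end{equation}
where
$$
e_h^\eta=\int_J\int(\eta'(\xi)-\eta'(u_h))\Theta\,\pi_h^\xi(dz)\,d\xi
$$
has a nonnegative integrand. Write $e_h$ for $e_h^\eta$ with
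$\eta(\xi)=\xi^2/2$. Since $\int\Theta\,dx=0$,
\begin{equation}\label{eq:energy}
\iint_{Q_T}e_h\,dx\,dt\le\tfrac12\norm{u_0}_{L^2}^2 .
\end{equation}
Testing \eqref{eq:ent-h} with $\varphi\in C_c^\infty([0,T)\times\R^d)$ yields
\begin{multline}\label{eq:weak-h}
\iint_{Q_T}\Bigl(\eta(u_h)\pt\varphi
+\int_J\eta'(\xi)\chi(\xi,u_h)\,\mathcal B_h^\xi\varphi\,d\xi\Bigr)dx\,dt\\
+\int\eta(u_0)\varphi(0,x)\,dx=\iint_{Q_T}e_h^\eta\,\varphi\,dx\,dt,
\end{multline}
where, by Taylor's formula,
$$
\mathcal B_h^\xi\varphi:=\int D_{-z}\varphi\,\pi_h^\xi(dz)\longrightarrow
f'(\xi)\cdot\nabla\varphi+a(\xi):\nabla^2\varphi+\Levy[\varphi]
$$
in $L^1$ as $h\to0$, uniformly for $\xi\in J$.

Taking $\eta(\xi)=\xi$ shows that $t\mapsto\int u_h\phi\,dx$ is Lipschitz,
uniformly in $h$, for each $\phi\in C_c^\infty(\R^d)$. By \eqref{eq:bounds} and
the Kolmogorov--Riesz theorem, all the $u_h(t)$ lie in one compact subset of
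$L^1_{\loc}$. By the Arzel\`a--Ascoli theorem, $u_h\to u$ in
$C([0,T];L^1_{\loc})$ and a.e., along a sequence $h\to0$. The limit is $J$-valued
and $\norm{u(t)}_{L^1}\le\norm{u_0}_{L^1}$. The left side of \eqref{eq:weak-h}
converges to the left side of \eqref{entineq}. It remains to study $e_h^\eta$.

\medskip\noindent\textbf{Step 3: Dissipation and chain rule.}
The atom at $-hf'(\xi)$ contributes a nonnegative term to $e_h^\eta$, which we
discard. The measure $\one_{|z|>h}\pi$ contributes
$\int_{|z|>h}\eta(u_h(t,x+z)\,|\,u_h(t,x))\,\pi(dz)$. By Fatou's lemma this
produces the term $\Djump[u]$ in \eqref{entineq} and, with \eqref{eq:energy}, the
last condition in (D.1).

Now fix $k$ and a sign $\pm$, and let $\theta(\xi)$ be the value of $\Theta$ at
$z=\pm h\sigma_k(\xi)$. Set
$$
J_h=\{\xi\in J:|\xi-u_h|\le\sqrt h\},\qquad G_h=\pm\frac1h\int_{J_h}\theta\,d\xi .
$$
Let $p$ and $p'$ be the measures of the subsets of $J_h$ where $\theta=1$ and
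$\theta=-1$. These subsets lie to the right and to the left of $u_h$, and a set
$E\subset[0,\infty)$ satisfies $\int_Es\,ds\ge|E|^2/2$. Therefore
\begin{equation}\label{eq:bathtub}
h^2G_h^2=(p-p')^2\le p^2+p'^2\le2\int_{J_h}(\xi-u_h)\theta\,d\xi\le2h^2e_h .
\end{equation}
In particular $G_h$ is bounded in $L^2(Q_T)$, and
$\int_{J_h}|\theta|\,d\xi=p+p'\le2h\sqrt{e_h}$. Also
$\int_{J\setminus J_h}|\theta|\,d\xi\le h^{3/2}e_h$. If $\psi$ has modulus of
continuity $\omega$ on $J$, it follows that
$$
\Bigl|\pm\frac1h\int_J\psi\theta\,d\xi-\psi(u_h)G_h\Bigr|
\le2\omega(\sqrt h)\sqrt{e_h}+\sqrt h\,e_h\max_J|\psi|,
$$
which tends to zero in $L^1_{\loc}$ by \eqref{eq:energy}. Moving the difference
quotient onto a test function shows that $\pm h^{-1}\int_J\psi\theta\,d\xi$
converges to $(\Div\zeta^\psi(u))_k$ in distributions. The choice $\psi=1$ gives
$G^u_k\in L^2$ and $G_h\rightharpoonup G^u_k$ weakly in $L^2$. Since
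$\psi(u_h)\to\psi(u)$ boundedly a.e., general $\psi$ gives (D.2).

Finally, $c_h=\min_{J_h}\eta''$ converges to $\eta''(u)$ boundedly a.e. By
\eqref{eq:bathtub}, the atom at $\pm h\sigma_k(\xi)$ contributes at least
$\frac12c_hG_h^2$ to $e_h^\eta$. For $\varphi\ge0$ we have
$\sqrt{\varphi c_h}\,G_h\rightharpoonup\sqrt{\varphi\eta''(u)}\,G_k^u$ in $L^2$.
Weak lower semicontinuity of the norm, and summation over $k$ and both signs,
produce the term $\Dloc[u]$. Thus $u$ is an entropy solution. \qed

\section{Proof of Theorem \ref{th:unique} (uniqueness)}\label{sec:uniq}

Let $I=[-M,M]$, and use the convention $\sgn0=0$. For independent $I$-valued
random variables $A,B$ with $p_A(\xi)=\PP(A>\xi)$ and $p_B(\xi)=\PP(B>\xi)$,
taking expectations in $|A-B|=\int_I(\one_{A>\xi}-\one_{B>\xi})^2d\xi$ gives the
classical identity
\begin{equation}\label{eq:gini}
\E|A-B|=\int_I(p_A+p_B-2p_Ap_B)\,d\xi .
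\end{equation}

\begin{lemma}\label{lem:key}
Let $X$ and $X_z$, $z\in\R^d$, be jointly measurable random variables with values
in $(-M,M)$, and let $G$ be a square integrable random vector in $\R^K$. Let
$m\in C(I)$, and let $W:I\to\R^K$ be bounded and Borel. Suppose that, for all
$\psi\in C(I)$ and all convex $\eta\in C^2(\R)$,
\begin{gather}
\E[\psi(X)G]=\int_I\psi W\,d\xi,\label{eq:H1}\\
\E\bigl[\eta''(X)|G|^2\bigr]+\int\E\,\eta(X_z\,|\,X)\,\pi(dz)
\le\int_I\eta''m\,d\xi .\label{eq:H2}
\end{gather}
Then
$$
\int_I|W|^2\,d\xi+\frac12\int_I\int(p_{X_z}-p_X)^2\,\pi(dz)\,d\xi\le\E\,m(X).
$$
\end{lemma}

\begin{proof}
Taylor's formula reads
$\eta(\beta\,|\,\alpha)=\int_I\eta''(\xi)\kappa(\alpha,\beta,\xi)\,d\xi$, where
$$
\kappa(\alpha,\beta,\xi)=\tfrac12\bigl(|\beta-\xi|-\sgn(\alpha-\xi)(\beta-\xi)\bigr)\ge0 .
$$
Put $\ell(\xi)=\int\E\,\kappa(X,X_z,\xi)\,\pi(dz)$. Then \eqref{eq:H2} says that
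\begin{equation}\label{eq:H3}
\E\bigl[\psi(X)|G|^2\bigr]+\int_I\psi\ell\,d\xi\le\int_I\psi m\,d\xi,
\qquad 0\le\psi\in C(I).
\end{equation}
At each $\xi$ the kernel $\kappa$ is the mean of its one-sided limits. Letting
$\psi$ run through an even approximate identity centered at $\xi$, and using
Fatou's lemma, we get $\ell(\xi)\le m(\xi)$ for \emph{every} $\xi\in(-M,M)$. Thus
$\mu=m-\ell$ is bounded and nonnegative there.

Both \eqref{eq:H1} and \eqref{eq:H3} are relations between finite measures on
$I$, so they extend to bounded Borel $\psi$. Apply the first to the components of
$W$, and the second to $\psi=|W|^2/(\mu+\delta)$ with $\delta>0$:
\begin{equation}\label{eq:CS}
\begin{split}
2\int_I|W|^2d\xi=2\,\E[W(X)\cdot G]
&\le\E[\mu(X)+\delta]+\E\Bigl[\frac{|W(X)|^2}{\mu(X)+\delta}\,|G|^2\Bigr]\\
&\le\E\,\mu(X)+\delta+\int_I|W|^2d\xi .
\end{split}
\end{equation}
Hence $\int_I|W|^2d\xi\le\E\,\mu(X)$.

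Next fix $z$, write $Y=X_z$, and let $(X',Y')$ be an independent copy of $(X,Y)$.
Exchanging the two copies gives
$$
2\,\E\bigl[\sgn(X-X')(Y-X')\bigr]=\E\bigl[\sgn(X-X')(Y-Y'+X-X')\bigr]
\le\E|Y-Y'|+\E|X-X'| .
$$
Therefore, by \eqref{eq:gini},
$$
2\,\E\,\kappa(X,Y,X')\ge\E|Y-X'|-\tfrac12\E|Y-Y'|-\tfrac12\E|X-X'|
=\int_I(p_Y-p_X)^2d\xi .
$$
The integral of the left side against $\pi(dz)$ is $2\,\E\,\ell(X)$. Since
$m=\mu+\ell$, the lemma follows.
\end{proof}

\noindent\textbf{Step 1: The random solution.}
Write $u_1=u$ and $u_2=v$, and extend each $u_j$ to $t\le0$ by its initial datum.
We may assume $|u_j|<M$ everywhere. Let $\rho(s,y)$ be the product of standard
mollifiers with compact supports in $\{0<s<\tau\}$ and $\{|y|<\eps\}$. Let $(S,Z)$
have density $\rho$, and let $N$ be uniform on $\{1,2\}$ and independent of
$(S,Z)$. For $t<T-\tau$ and $\xi\in I$ put $U(t,x)=u_N(t+S,x+Z)$ and
\begin{equation}\label{eq:g}
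g(t,x,\xi)=\PP(U(t,x)>\xi)
=\frac12\sum_{j=1}^2\iint\one_{u_j(s,y)>\xi}\,\rho(s-t,y-x)\,dy\,ds .
\end{equation}
The function $g-\one_{\xi<0}$ is the mollification of a bounded function that is
also bounded in $L^1(\R^d\times I)$, uniformly in time. So it is smooth in
$(t,x)$, and it and its derivatives belong to $(L^1\cap L^\infty)(\R^d\times I)$
for each $t$. This justifies the differentiations and integrations by parts
below. If $U'$ is an independent copy of $U$, then \eqref{eq:gini} gives
$$
H(t):=\int_{\R^d}\int_Ig(1-g)\,d\xi\,dx=\tfrac12\,\E\norm{U(t)-U'(t)}_{L^1},
$$
and so, by the triangle inequality,
\begin{equation}\label{eq:Happrox}
\bigl|H(t)-\tfrac14\norm{u(t)-v(t)}_{L^1}\bigr|\le\E\norm{U(t)-u_N(t)}_{L^1}.
\end{equation}

\medskip\noindent\textbf{Step 2: The derivative of $H$.}
Define $\hat g$ by \eqref{eq:g} with the integral restricted to $s>0$; thus
$\hat g=g$ for $t\ge0$. Put
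$$
\A=f'(\xi)\cdot\nabla-a(\xi):\nabla^2-\Levy,\qquad
m(t,x,\xi)=\int_{-M}^\xi(\pt g+\A\hat g)\,d\xi' .
$$
The function $m$ is Lipschitz in $\xi$. Fix $(t,x)$, use
$\varphi=\rho(\cdot-t,\cdot-x)$ in \eqref{entineq} for $u_1$ and $u_2$, and
average. Write $\eta(u_j)=\eta(-M)+\int_I\eta'(\xi)\one_{u_j>\xi}\,d\xi$, and
likewise for $q$ and $r$. The initial term is exactly the integral of
$\eta(u_j)\partial_s\varphi$ over $s<0$. So the averaged left side of
\eqref{entineq} equals
$$
-\int_I\eta'(\xi)(\pt g+\A\hat g)\,d\xi=-\int_I\eta'\,\partial_\xi m\,d\xi,
$$
and this is nonnegative. The choices $\eta(\xi)=\pm\xi$ give $m(t,x,M)=0$. Hence
the averaged left side equals $\int_I\eta''m\,d\xi$, and $m\ge0$. By Fubini's
theorem,
$$
\int_I(1-2g)\,\partial_\xi m\,d\xi
=-2\,\E\int_{-M}^{U}\partial_\xi m\,d\xi=-2\,\E\,m(t,x,U(t,x)).
$$
Since $\pt[g(1-g)]=(1-2g)(\partial_\xi m-\A\hat g)$, we obtain
\begin{equation}\label{eq:Hprime}
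H'(t)=-\iint(1-2g)\,\A\hat g\,d\xi\,dx-2\int\E\,m(t,x,U(t,x))\,dx .
\end{equation}

Let $t\ge0$. Integration by parts and \eqref{eq:IBP} turn the first term on the
right into
\begin{equation}\label{eq:carre}
\iint\Bigl(2|\sigma(\xi)^{\tr}\nabla g|^2+\int|D_zg|^2\,\pi(dz)\Bigr)d\xi\,dx .
\end{equation}
For each $x$, apply Lemma~\ref{lem:key} with $m=m(t,x,\cdot)$ and
$$
X=U(t,x),\quad X_z=U(t,x+z),\quad G=G^{u_N}(t+S,x+Z),\quad W=\sigma^{\tr}\nabla g .
$$
Hypothesis \eqref{eq:H1} is (D.2) tested with $\varphi$ and averaged, and
\eqref{eq:H2} is the averaged inequality \eqref{entineq}. As
$p_{X_z}-p_X=D_zg$, the lemma bounds \eqref{eq:carre} by
$2\int\E\,m(t,x,U)\,dx$. Thus $H'(t)\le0$ for $0\le t<T-\tau$.

For $-\tau\le t<0$ we use only $m\ge0$. Then \eqref{eq:Hprime} gives
$H'(t)\le\norm{\A\hat g(t)}_{L^1}\le C_\eps$, with $C_\eps$ independent of $\tau$
because $\A$ contains no time derivative. Altogether,
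\begin{equation}\label{eq:Hfinal}
H(t)\le H(-\tau)+C_\eps\tau,\qquad 0\le t<T-\tau .
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\eps,\tau\to0$ with $C_\eps\tau\to0$. By continuity of translations in
$L^1$, the right side of \eqref{eq:Happrox} tends to zero in $L^1(0,T')$ for every
$T'<T$. It also tends to zero at $t=-\tau$, where it involves only the initial
data. So \eqref{eq:Hfinal} yields
$$
\norm{u(t)-v(t)}_{L^1}\le\norm{u_0-v_0}_{L^1}\qquad\text{for a.e. }t .
$$
Integrating $m(t,x,M)=0$ in $x$ shows that $\E\int U(t,x)\,dx$ is constant in
time. Taking $v=u$ and passing to the same limit, we find
$\int u(t)\,dx=\int u_0\,dx$ for a.e.\ $t$, and likewise for $v$. Since
$2w^+=|w|+w$, this proves \eqref{eq:contraction}. \qed

\section{Proof of Theorem \ref{th:contdep} (continuous dependence)}\label{sec:cdep}

The estimate follows the pattern of \cite{Ku,CK,ACJ}: the mollification
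parameter is kept positive and optimized at the end. We may assume that $\alpha$
and $\beta$ are finite. By Theorem~\ref{th:unique} and the triangle inequality, it
suffices to treat $v_0=u_0$. Then $u_1=u$ and $u_2=v$ are $J$-valued, and
\eqref{eq:bounds} gives $\norm{D_zu_j(t)}_{L^1}\le B|z|$, where $B=|u_0|_{BV}$.

Repeat Section~\ref{sec:uniq}, writing $g=\frac12(g_1+g_2)$ as in \eqref{eq:g}
and replacing $\A\hat g$ by $\frac12(\A_1\hat g_1+\A_2\hat g_2)$, where $\A_j$ is
the operator of the $j$th equation. Formula \eqref{eq:Hprime} and the bound for
$t<0$ persist. Let $\pi_1=\pi$, $\pi_2=\tilde\pi$, and let $\pi_0$ be the minimum
of these two measures. For $t\ge0$, Lemma~\ref{lem:key} applies with $\pi_0$ in
place of $\pi$ and with
$W=\frac12(\sigma^{\tr}\nabla g_1+\tilde\sigma^{\tr}\nabla g_2)$. It gives
\begin{align*}
H'&\le-\frac12\iint(1-2g)(\A_1g_1+\A_2g_2)\,d\xi\,dx
-\iint\Bigl(2|W|^2+\int|D_zg|^2\,\pi_0(dz)\Bigr)d\xi\,dx\\
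&=I_{\mathrm{conv}}+I_{\mathrm{diff}}+I_{\mathrm{jump}},
\end{align*}
where
\begin{align*}
I_{\mathrm{conv}}&=-\frac12\iint(1-2g)\,(f'-\tilde f')\cdot\nabla g_1\,d\xi\,dx,\\
I_{\mathrm{diff}}&=\frac12\iint\nabla g_1\cdot
(a+\tilde a-2\sigma\tilde\sigma^{\tr})\nabla g_2\,d\xi\,dx,\\
I_{\mathrm{jump}}&=\frac12\sum_{j=1}^2\iiint D_zg\,D_zg_j\,(\pi_j-\pi_0)(dz)\,d\xi\,dx .
\end{align*}
Here we used $\int(1-2g)\nabla g\,dx=0$, integration by parts, and
\eqref{eq:IBP}. The matrix $\int\nabla g_1\otimes\nabla g_2\,dx$ is symmetric, so
$a+\tilde a-2\sigma\tilde\sigma^{\tr}$ may be replaced by its symmetric part
$(\sigma-\tilde\sigma)(\sigma-\tilde\sigma)^{\tr}$.

The gradients $\nabla g_j$ vanish for $\xi\notin J$, and
$$
\norm{D_zg_j}_{L^1}\le B|z|,\quad\norm{\nabla g_j}_{L^1}\le CB,\quad
|\nabla g_j|\le\frac C\eps,\quad|D_zg|\le\min\Bigl(1,\frac{C|z|}\eps\Bigr).
$$
Since $\sum_j(\pi_j-\pi_0)=|\pi-\tilde\pi|$, we conclude that
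$H'\le CB(\alpha+\beta/\eps)$ for $t\ge0$.

Let $\tau\to0$ with $\eps$ fixed. The spatial translation contributes at most
$\eps B$ to the right side of \eqref{eq:Happrox}. Therefore
$$
\norm{u(t)-v(t)}_{L^1}\le CB\bigl(\eps+\alpha t+\beta t/\eps\bigr)
$$
for a.e.\ $t$, and then for all $t$ by continuity in $L^1_{\loc}$ and Fatou's
lemma. Take $\eps=\sqrt{\beta t}$, or let $\eps\to0$ if $\beta=0$. \qed

\section{The entropy inequality without jump dissipation}\label{sec:weak}

The last sentence of Theorem~2.1 in the preprint version of \cite{KU} claims that
\eqref{eq:contraction} survives the deletion of $\Djump$ from \eqref{entineq},
provided that $\int|z|\,\pi(dz)<\infty$, or that $\int|z|^2\,\pi(dz)<\infty$ and
one of the solutions lies in $L^\infty(0,T;BV(\R^d))$.

The argument there doubles the variables and substitutes $z\mapsto-z$ in one of
the two nonlocal terms, using the rule $\pi(d(-z))=-\pi(dz)$. Read as an identity
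between measures, this rule forces $\pi=0$, and the claim is then part of
Theorem~\ref{th:unique}. For a symmetric measure the correct sign is plus, and the
two terms add instead of cancelling. For example, let $u=v$, let $\pi$ be finite,
and let $\varphi=\rho(s-t,y-x)\phi(t)$ with $0\le\phi\in C_c^\infty(0,T)$. As
$\rho$ concentrates at the origin,
\begin{multline*}
\iiiint(u(t,x)-u(s,y))^+(\Levy_x+\Levy_y)[\varphi]\,dx\,dt\,dy\,ds\\
\longrightarrow\iint_{Q_T}\phi(t)\int|D_zu|\,\pi(dz)\,dx\,dt .
\end{multline*}
This limit is positive except in trivial cases, whereas the argument requires it
to vanish. We do not know whether the claim is true as stated. It does hold when
$a=0$ and both solutions have bounded variation, by Theorem~\ref{th:unique} and
the following result.

\begin{proposition}
Assume \eqref{ass1}, \eqref{ass2} and $a=0$. If $u\in L^\infty(0,T;BV(\R^d))$
satisfies Definition~\ref{def:entropy} with $\Djump$ deleted, then $u$ is an
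entropy solution.
\end{proposition}

\begin{proof}
The left side of \eqref{entineq} defines a nonnegative measure $E$ on
$[0,T)\times\R^d$. It suffices to show that its absolutely continuous part has
density $\Djump[u]$.

Linear entropies give $\pt u-\Levy[u]=\mu$, where $\mu=-\Div f(u)$ is a finite
measure on $Q_T$. Let $\mu=\mu^a+\mu^s$ be its Lebesgue decomposition. The
space-time mollifications of $u$ and $\mu$ satisfy, away from $t=0$ and $t=T$,
$$
-\pt\eta(u_\eps)+\Levy[\eta(u_\eps)]=\Djump[u_\eps]-\eta'(u_\eps)\mu_\eps .
$$
By (D.1), $D_zu_\eps\to D_zu$ in $L^2(\pi(dz)\,dx\,dt)$ on compact time
intervals, so $\Djump[u_\eps]\to\Djump[u]$ in $L^1_{\loc}$. Along a subsequence,
$\eta'(u_\eps)\mu_\eps\rightharpoonup\eta'(u)\mu^a+\nu$ with
$|\nu|\le C|\mu^s|$. Thus, in $Q_T$,
$$
E=\Djump[u]-\eta'(u)\mu^a-\Div q(u)-\nu .
$$
For $F$ Lipschitz and $w$ a scalar $BV$ function, the absolutely continuous part
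of the derivative of $F(w)$ is $F'(w)\nabla w$, where $\nabla w$ is the
approximate gradient \cite[Theorem~3.99]{AFP}. Applied at a.e.\ time to $q$ and
$f$, this shows that the absolutely continuous part of $\Div q(u)$ is
$\eta'(u)f'(u)\cdot\nabla u=-\eta'(u)\mu^a$. Since $\nu$ is singular, the proof is
complete.
\end{proof}

\end{document}
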